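\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[a4paper,textwidth=162mm,top=23mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EC}{\mathcal E_C}
\newcommand{\B}{\mathcal B}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[Large coefficients in cyclotomic polynomials]{The threshold for large coefficients\\ in cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let \(A(n)\) be the height of \(\Phi_n\), and let \(n\) run over the
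squarefree integers with at least \(C\log\log n\) prime factors, where
\(C>1\). If \(C<1/\log2\), then \(A(n)\le n^{\psi(n)}\) for almost all
such \(n\), however slowly \(\psi\) tends to infinity. If \(C>1/\log2\),
then \(\log A(n)\ge(\log n)^{(1+C\log2)/2-\eps}\) for almost all such
\(n\). This replaces the constant \(2/\log2\) in a theorem of Maier by
the best possible one and raises his exponent by \(1/2\). For large \(C\)
we raise the exponent further by means of quadratic characters.
\end{abstract}
\maketitle

\section{Introduction}
The \(n\)th cyclotomic polynomial is
\(\Phi_n(z)=\prod_{d\mid n}(z^d-1)^{\mu(n/d)}\), where \(\mu\) is the
M\"obius function. Its \emph{height} \(A(n)\) is the largest absolute
value of a coefficient. Write \(\omega(n)\) for the number of distinct
prime factors of \(n\) and \(\tau(n)\) for the number of divisors.
For \(C>1\), let \(\EC\) be the set of squarefree \(n\ge3\) with
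\(\omega(n)\ge C\log\log n\), and put \(\EC(x)=\EC\cap[1,x]\).
A property holds for \emph{almost all} \(n\in\EC\) if it fails for only
\(o(|\EC(x)|)\) members of \(\EC(x)\).

The height is \(1\) for \(n<105\), and \(A(105)=2\). Vaughan
\cite{V} showed that \(\log A(n)\) can be as large as
\(n^{\log2/\log\log n}\). For a typical integer it is far smaller.
Maier \cite{M90,M96} proved that
\begin{equation}\label{eq:normal}
   n^{1/\psi(n)}\le A(n)\le n^{\psi(n)}
\end{equation}
on a set of density one, for every function \(\psi\) tending to
infinity. The sets \(\EC\) have density zero, and on them the upper
bound can fail. Maier \cite{M01} proved that
\begin{equation}\label{eq:old}
   \log A(n)>(\log n)^{(C\log2)/2-\eps}
   \qquad\text{if } C>2/\log2
\end{equation}
for almost all \(n\in\EC\). Konyagin, Maier and Wirsing \cite{KMW}
extended \eqref{eq:old} to all large \(n\in\EC\).

These theorems leave the following question open for \(1<C\le2/\log2\).

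\begin{question}\label{q:threshold}
At which value of \(C\) does the upper bound in \eqref{eq:normal} stop
being typical of \(\EC\)?
\end{question}

Theorem~\ref{thm:main} shows that the answer is \(1/\log2\).

\begin{theorem}\label{thm:main}
Let \(C>1\) and \(\eps>0\), and let \(\psi(n)\to\infty\). The following
bounds hold for almost all \(n\in\EC\).

\smallskip\noindent\textbf{\textup{(i)} \(C<1/\log2\).}
We have \(A(n)\le n^{\psi(n)}\).

\smallskip\noindent\textbf{\textup{(ii)} \(C=1/\log2\).}
We have \(\log A(n)\le(\log n)^{1+\eps}\).

\smallskip\noindent\textbf{\textup{(iii)} \(C>1/\log2\).}
Put \(\kappa=(1+C\log2)/2\), so that \(\kappa>1\). Then
\begin{equation}\label{eq:main}
   (\log n)^{\kappa-\eps}\le\log A(n)\le(\log n)^{C\log2+\eps}.
\end{equation}
\end{theorem}

\noindent\textit{Example.}
Take \(C=2\), which lies between \(1/\log2=1.442\ldots\) and
\(2/\log2=2.885\ldots\). Here \eqref{eq:old} does not apply, while
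\eqref{eq:main} gives \(\log A(n)>(\log n)^{1.19}\) for almost all
\(n\in\mathcal E_2\). For \(C=3\) the exponent \(1.039\ldots\) in
\eqref{eq:old} becomes \(1.539\ldots\).

The new part of Theorem~\ref{thm:main} is the lower bound. The upper
bounds are deduced from an inequality of Bateman, Pomerance and Vaughan
\cite{BPV}, in the spirit of \cite{M96}. Sanna \cite[\S5]{Sanna}
surveys the earlier estimates. Our results concern almost all \(n\),
and do not improve the bound of \cite{KMW} for every \(n\). We also do
not determine the true exponent in \eqref{eq:main}, or decide whether
the conclusion of (i) holds at \(C=1/\log2\) itself.

Like the earlier lower bounds, ours comes from a large value of
\(|\Phi_n|\) on the unit circle. The bound \eqref{eq:old} has the size
\(\tau(n)^{1/2}\) of the root mean square of \(\log|\Phi_n|\). We
approach the circle in many steps. Each step uses the divisors in one
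dyadic interval and gains the square root of their number, and these
gains add up. This follows the principle of Sidon's use of Riesz
products \cite{Sidon}. Kashin and Temlyakov \cite{KT} extended that
method to blocks of frequencies; see also \cite{Rad}.

Section~\ref{sec:separated} proves the resulting inequality for every
integer whose divisors are well separated. Section~\ref{sec:model}
verifies the separation for random prime factors, and
Section~\ref{sec:threshold} proves Theorem~\ref{thm:main}. The last
section obtains the exponent \((C/2)\log(5/2)\), which exceeds \(\kappa\)
for \(C>4.49\). It follows that \(\log A(n)>\tau(n)^{0.66}\) for almost
all \(n\in\EC\), whenever \(C>1/\log2\).

\section{Separated divisors and the maximum modulus}\label{sec:separated}
Put \(M(n)=\max_{|z|=1}\log|\Phi_n(z)|\). Since \(|\Phi_n(0)|=1\), we
have \(M(n)\ge0\). For \(n>1\) the polynomial \(\Phi_n\) has at most
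\(n\) terms, so
\begin{equation}\label{eq:height}
   \log A(n)\ge M(n)-\log n .
\end{equation}
An elementary averaging argument allows us to discard prime factors.

\begin{lemma}\label{lem:discard}
If \(n\) is squarefree and \(m\mid n\), then
\[
   M(n)\ge M(m)\prod_{p\mid n/m}\Bigl(1-\frac1p\Bigr)
       \ge\frac{M(m)}{\omega(n/m)+1}.
\]
\end{lemma}
\begin{proof}
Let \(p\nmid m\) be prime, and let \(\eta\) run over the \(p\)th roots
of unity. We have \(\prod_\eta|\eta z-\zeta|=|z^p-\zeta^p|\), and
\(\zeta\mapsto\zeta^p\) permutes the roots of \(\Phi_m\). Hence
\(\prod_\eta|\Phi_m(\eta z)|=|\Phi_m(z^p)|\). Evaluate the classical
identity \(\Phi_m(z)\Phi_{mp}(z)=\Phi_m(z^p)\) at the points \(\eta z\)
and multiply. This gives
\[
   \prod_\eta|\Phi_{mp}(\eta z)|=|\Phi_m(z^p)|^{p-1}.
\]
Choosing \(z\) on the unit circle to maximize the right side, we obtain
\(pM(mp)\ge(p-1)M(m)\). The first inequality follows by induction. The
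second holds because the \(j\)th prime is at least \(j+1\).
\end{proof}

Call a squarefree integer \(m>1\) \emph{\(T\)-separated} if
\(\tau(m)\le T\), \(\log m\le T\), and all divisors \(d,d_1,d_2\) of
\(m\) and integers \(1\le h\le T^3\) satisfy
\begin{alignat}{2}
   |d_2-d_1|&\ge T^{-3}d_1 &\qquad&\text{if }d_2\ne d_1,\label{eq:s1}\\
   |hd-d_1|&\ge T^{-7}d_1 &&\text{if }d\ne d_1,\label{eq:s2}\\
   |hd+d_2-d_1|&\ge T^{-7}d_1 &&\text{if }d_1/2<d_2<d_1.\label{eq:s3}
\end{alignat}
Write \(N_j\) for the number of divisors of \(m\) in \([2^j,2^{j+1})\).

\begin{proposition}\label{prop:steps}
There is an absolute constant \(c>0\) such that, for all sufficiently
large \(T\), every \(T\)-separated \(m\) satisfies
\[
   M(m)\ge\frac{c}{\log T}\sum_{j\ge0}N_j^{1/2}.
\]
\end{proposition}
\begin{proof}
All implied constants in this proof are absolute. Put
\(c_d=-\mu(m/d)\). For \(s>0\) and real \(t\), the product formula gives
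the absolutely convergent expansion
\begin{equation}\label{eq:series}
   u_s(t):=\log\bigl|\Phi_m(e^{-2\pi s}e^{2\pi it})\bigr|
   =\sum_{d\mid m}c_d\sum_{h\ge1}\frac{e^{-2\pi hds}}{h}\cos(2\pi hdt).
\end{equation}
Let \(U(s)=\max_t u_s(t)\). By the maximum principle, \(U\) is
nonincreasing and \(0\le U(s)\le M(m)\). Let \(J\) be the least integer
with \(2^J-1\ge T^8\). We shall prove that
\begin{equation}\label{eq:step}
   U(2^{-j})-U(2^{J-j})\ge\tfrac14e^{-4\pi}N_j^{1/2}\qquad(j\ge0).
\end{equation}
The sum of the left side over any initial range of \(j\) telescopes and
is at most \(JM(m)\). Since \(J\ll\log T\), this will prove the
proposition.

If \(N_j=0\), then \eqref{eq:step} follows from monotonicity. Otherwise
put \(X=2^j\le m\) and \(N=N_j\), and let \(\mathcal D\) be the set of
divisors of \(m\) in \([X,2X)\). Set
\[
   v=u_{1/X},\qquad \sigma=(2^J-1)/X\ge T^8/X .
\]
From \eqref{eq:series} we have \(|v|\le\tau(m)\log(1+X)\ll T^2\).
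Choose a point \(t_0\) at which \(u_{2^J/X}\) attains its maximum. Let
\(\langle F\rangle\) be the integral of \(F\) over the real line against
the probability density \(\sigma/\bigl(\pi(\sigma^2+(t-t_0)^2)\bigr)\).
For real \(\lambda\) we have
\begin{equation}\label{eq:poisson}
   \langle\cos(2\pi\lambda t)\rangle
   =e^{-2\pi\sigma|\lambda|}\cos(2\pi\lambda t_0).
\end{equation}
Applying this to each term of \eqref{eq:series} gives
\(\langle v\rangle=u_{2^J/X}(t_0)=U(2^J/X)\).

We test \(v\) against the nonnegative function
\begin{align*}
   R(t)&=\Bigl|1+N^{-1/2}\sum_{d\in\mathcal D}c_de^{2\pi idt}\Bigr|^2\\
   &=2+\frac2{N^{1/2}}\sum_{d_1\in\mathcal D}c_{d_1}\cos(2\pi d_1t)
     +\frac2N\sum_{\substack{d_1,d_2\in\mathcal D\\ d_1>d_2}}
       c_{d_1}c_{d_2}\cos\bigl(2\pi(d_1-d_2)t\bigr).
\end{align*}
The absolute values of the coefficients of the cosines add up to at most
\(3T\). Let \(\lambda\) be one of their frequencies \(d_1\) or
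\(d_1-d_2\). By \eqref{eq:s1} we have \(T^{-3}X\le\lambda\le m\), so
\(\sigma\lambda\ge T^5\). Thus \eqref{eq:poisson} gives
\begin{equation}\label{eq:mass}
   \langle R\rangle=2+O(Te^{-T}).
\end{equation}

We next show that, for every such \(\lambda\) and every \(d\mid m\),
\begin{equation}\label{eq:offdiag}
   \sum_{\substack{h\ge1\\ (h,d)\ne(1,\lambda)}}
   \frac1h\,e^{-2\pi\sigma|hd-\lambda|}\ll T^{-3}.
\end{equation}
For the terms with \(h\le T^3\) we have \(|hd-\lambda|\ge T^{-7}X\).
This follows from \eqref{eq:s3} if \(\lambda=d_1-d_2\). If
\(\lambda=d_1\), it follows from \eqref{eq:s2} when \(d\ne d_1\), and
from \(h\ge2\) when \(d=d_1\). These terms therefore contribute at most
\(T^3e^{-T}\). The terms with \(hd<\lambda/2\) contribute at most
\((1+\log m)e^{-\pi\sigma\lambda}\ll Te^{-T}\). In all remaining terms
we have \(1/h\le\min(T^{-3},2d/\lambda)\). Summing two geometric series
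gives
\[
   \sum_{h\in\mathbb Z}e^{-2\pi\sigma|hd-\lambda|}
   \le\frac2{1-e^{-2\pi\sigma d}}\le2+\frac1{\sigma d}.
\]
The remaining terms thus contribute at most
\(2T^{-3}+2/(\sigma\lambda)\), which proves \eqref{eq:offdiag}.

Multiply the series for \(v\) by \(\cos(2\pi\lambda t)\). The term with
indices \(h,d\) produces the frequencies \(hd-\lambda\) and
\(hd+\lambda\), and the second is at least as large in absolute value as
the first. Use \eqref{eq:poisson}, and sum \eqref{eq:offdiag} over the
at most \(T\) divisors \(d\). The omitted pair \((h,d)=(1,\lambda)\)
occurs only for \(\lambda=d_1\), since \eqref{eq:s3} prevents
\(d_1-d_2\) from dividing \(m\). It produces the frequencies \(0\) and
\(2d_1\), and the latter contributes \(O(e^{-T})\). We obtain
\[
   \langle v(t)\cos(2\pi\lambda t)\rangle=
   \begin{cases}
      \frac12c_{d_1}e^{-2\pi d_1/X}+O(T^{-2})&\text{if }\lambda=d_1,\\
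      O(T^{-2})&\text{if }\lambda=d_1-d_2.
   \end{cases}
\]
As \(d_1<2X\) for \(d_1\in\mathcal D\), it follows that
\[
   \langle vR\rangle\ge2U(2^J/X)+e^{-4\pi}N^{1/2}-O(T^{-1}).
\]
On the other hand, \(R\ge0\) and \(v\le U(1/X)\ll T^2\), so
\eqref{eq:mass} gives
\[
   \langle vR\rangle\le U(1/X)\langle R\rangle\le2U(1/X)+O(T^3e^{-T}).
\]
Since \(N\ge1\), these two inequalities imply \eqref{eq:step} for large
\(T\).
\end{proof}

\section{Independent prime factors}\label{sec:model}
Fix \(C>1\). Implied constants may now depend on \(C\) and on other
fixed parameters. Let \(x\) be large, and put
\[
   y=\log\log x,\qquad S=\sum_{p\le x}\frac1p=y+O(1).
\]
Let \(p_1,\ldots,p_l\) be independent random primes, each equal to a
given prime \(p\le x\) with probability \(1/(pS)\), and put
\(\nu=p_1\cdots p_l\). All limits are taken as \(x\to\infty\), uniformly
in the range \(|l-Cy|\le y^{1/2}\).

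We use the Sathe--Selberg theorem \cite{Selberg}, \cite[Ch.~II.6]{Ten}
in the following form. For \(0\le l\le2Cy\), the number of squarefree
\(n\le x\) with \(\omega(n)=l+1\) is \(\asymp xy^l/(l!\log x)\).

\begin{lemma}\label{lem:transfer}
Let \(\B\) be a set of squarefree integers, depending on \(x\), such
that \(\Pb(\nu\in\B)\to0\). Then all but \(o(|\EC(x)|)\) integers
\(n\in\EC(x)\) satisfy \(n>x^{1/2}\) and have a prime factor \(p\) with
\(n/p\notin\B\).
\end{lemma}
\begin{proof}
Put \(b_l=xS^l/(l!\log x)\) and \(l_0=\lceil Cy\rceil-1\). Every
squarefree \(n\le x\) with \(l_0+1\) prime factors lies in \(\EC\).
Since \(S^{l_0}\asymp y^{l_0}\), we have \(|\EC(x)|\gg b_{l_0}\).
Moreover \(b_{l_0}\ge x(\log x)^{-O(1)}\), so the integers
\(n\le x^{1/2}\) are negligible.

Consider the squarefree \(n\in(x^{1/2},x]\) with \(\omega(n)=l+1\) such
that \(n/p\in\B\) for every \(p\mid n\). Each has
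\(\sum_{p\mid n}\log p>\frac12\log x\). By Chebyshev's bound, their
number is at most
\[
   \frac2{\log x}\sum_{\substack{k\in\B,\ k\le x\\ \omega(k)=l}}\
   \sum_{p\le x/k}\log p
   \ll\frac x{\log x}\sum_{\substack{k\in\B,\ k\le x\\ \omega(k)=l}}\frac1k
   \le b_l\,\Pb(\nu\in\B).
\]
This estimate holds for every \(l\). If \(n\in\EC\) and \(n>x^{1/2}\),
then \(l\ge Cy-C-1\). In that range the ratio \(b_{l+1}/b_l=S/(l+1)\) is
at most \((1+1/C)/2<1\), and it is \(\asymp1\) for \(l\le l_0\). Hence
the \(b_l\) add up to \(O(b_{l_0})\), and those with \(l>Cy+y^{1/2}\)
add up to \(o(b_{l_0})\). Summing over \(l\) proves the lemma.
\end{proof}

Fix an integer \(K\ge3\). Put \(w_0=1\) and
\(w_a=\exp\bigl((\log x)^{a/K}\bigr)\) for \(1\le a\le K\). Say that an
index \(i\) has \emph{type} \(a\) if \(w_{a-1}<p_i\le w_a\), and let
\(l_a\) be the number of such indices. By Mertens' theorem, the
reciprocals of the primes in each of these ranges add up to
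\(y/K+O(1)\). Chebyshev's inequality shows that, with probability
\(1-o(1)\),
\begin{equation}\label{eq:types}
   |l_a-Cy/K|\le y^{2/3}\qquad(1\le a\le K).
\end{equation}
Condition on any assignment of types that satisfies \eqref{eq:types}.
The primes remain independent, and each has probabilities proportional
to \(1/p\) on its own range. Let \(m\) be the product of the \(p_i\) of
type at least \(2\), and let \(r\) be their number. Put
\begin{equation}\label{eq:rT}
   T=(\log x)^{C+1},\qquad\text{and note that}\qquad
   r=C(1-1/K)y+O(y^{2/3}).
\end{equation}
For large \(x\) we have \(2^r\le T\), \(\log m\le T\) and \(w_1>T^7\).

\begin{lemma}\label{lem:typical}
Suppose \(C>1/\log2\). With conditional probability \(1-o(1)\), the
integer \(m\) is \(T\)-separated and
\begin{equation}\label{eq:pairs}
   \sum_{j\ge0}N_j^2\le4^r(\log x)^{-1+2/K}.
\end{equation}
\end{lemma}
\begin{proof}
For a set \(I\) of indices of type at least \(2\), put
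\(d_I=\prod_{i\in I}p_i\). If \(i\) has type \(a\ge2\), then for all
\(Y>0\) and \(T^{-7}\le\eta\le1\),
\begin{equation}\label{eq:intervals}
   \Pb\bigl(Y\le p_i\le(1+\eta)Y\bigr)\le2\eta,\qquad
   \Pb(Y<p_i<4Y)\ll(\log x)^{-(a-1)/K}.
\end{equation}
Indeed, the reciprocals of all integers in the first interval that
exceed \(w_1\) add up to at most \(\eta+1/w_1\). The second estimate
follows from Chebyshev's bound and \(p_i>w_{a-1}\).

Fix \(h\) and index sets \(I,I_1,I_2\), and take \(d,d_1,d_2\) to be the
corresponding products. Suppose \(I_1\ne I_2\). Choose \(i\) in their
symmetric difference and fix all the other primes. If the inequality in
\eqref{eq:s1} fails, then \(p_i\) lies in an interval whose endpoints
have ratio at most \(1+3T^{-3}\). By \eqref{eq:intervals}, this has
probability \(O(T^{-3})\). In the same way, for \(I\ne I_1\) the
inequality in \eqref{eq:s2} fails with probability \(O(T^{-7})\).

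For \eqref{eq:s3} we again have \(I_1\ne I_2\), and we choose \(i\) as
before. Whether or not \(i\in I\), we can write
\[
   \frac{hd+d_2}{d_1}=\alpha p_i^{\pm1}+\beta,\qquad
   \alpha p_i^{\pm1}\ge\frac{d_2}{d_1},
\]
where \(\alpha>0\), \(\beta\ge0\) and the sign do not depend on \(p_i\).
If \eqref{eq:s3} fails, then \(\alpha p_i^{\pm1}\) exceeds \(1/2\) and
lies in a fixed interval of length \(2T^{-7}\). This confines \(p_i\) to
an interval whose endpoints have ratio at most \(1+4T^{-7}\), so it has
probability \(O(T^{-7})\).

There are at most \(T\) choices for each index set and at most \(T^3\)
for \(h\). The total probability of a failure is therefore
\(O(T^2T^{-3}+T^6T^{-7})=o(1)\). If there is no failure, then the
\(d_I\) are distinct, so \(m\) is squarefree and \(T\)-separated.

Now let \(V\) be the number of pairs \((I_1,I_2)\) with
\(1/2<d_{I_1}/d_{I_2}<2\). Then \(\sum_jN_j^2\le V\). For
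\(I_1\ne I_2\), let \(a\) be the largest type in their symmetric
difference. By \eqref{eq:intervals}, the pair is counted by \(V\) with
probability \(O\bigl((\log x)^{-(a-1)/K}\bigr)\). For \(I_1=I_2\) the
same bound holds with \(a=1\). Since \(C\log2>1\), the bounds
\eqref{eq:types} give \(2^{l_b}\ge(\log x)^{1/K}\) for every type \(b\).
The number of pairs that agree on all types above \(a\) is thus
\[
   4^r2^{-l_{a+1}-\cdots-l_K}\le4^r(\log x)^{-(K-a)/K}.
\]
Summing over \(a\) gives \(\E V\ll4^r(\log x)^{-1+1/K}\). Markov's
inequality proves \eqref{eq:pairs}.
\end{proof}

\section{The threshold}\label{sec:threshold}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textit{The lower bound.}
Suppose \(C>1/\log2\). We may assume that \(\eps<\kappa-1\). Take \(m\)
as in Lemma~\ref{lem:typical}. H\"older's inequality gives
\[
   2^r=\sum_jN_j\le\Bigl(\sum_jN_j^{1/2}\Bigr)^{2/3}
                   \Bigl(\sum_jN_j^2\Bigr)^{1/3}.
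\]
By \eqref{eq:pairs}, we have
\(\sum_jN_j^{1/2}\ge2^{r/2}(\log x)^{1/2-1/K}\). If \(\nu\) is
squarefree, Lemma~\ref{lem:discard}, Proposition~\ref{prop:steps} and
\eqref{eq:rT} now yield
\[
   M(\nu)\ge\frac{M(m)}{l+1}\gg y^{-2}\,2^{r/2}(\log x)^{1/2-1/K}
   =(\log x)^{\kappa-(2+C\log2)/(2K)+o(1)}.
\]
Choose \(K\) so that \((2+C\log2)/K<\eps\), and let \(\B\) be the set of
squarefree \(k\) with \(M(k)<(\log x)^{\kappa-\eps/2}\). We have shown
that \(\Pb(\nu\in\B)\to0\). By Lemmas~\ref{lem:transfer} and
\ref{lem:discard}, almost all \(n\in\EC(x)\) satisfy
\(M(n)\ge\frac12(\log x)^{\kappa-\eps/2}\). Since \(\kappa-\eps>1\), the
lower bound in \eqref{eq:main} follows from \eqref{eq:height}.

\smallskip\noindent\textit{The upper bounds.}
Bateman, Pomerance and Vaughan \cite{BPV} proved that
\[
   A(q_1\cdots q_k)\le\prod_{j=1}^{k-2}q_j^{2^{k-j-1}-1}
\]
for odd primes \(q_1<\cdots<q_k\). Also \(A(2n)=A(n)\) for odd \(n\).
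For squarefree \(n\), let \(\omega_q(n)\) be the number of its prime
factors greater than \(q\). Then
\[
   \log A(n)\le W(n):=\sum_{q\mid n}2^{\omega_q(n)}\log q .
\]
For \(n\le x\) and every prime \(p\mid n\), we have
\begin{equation}\label{eq:W}
   W(n)\le4W(n/p)+\log x .
\end{equation}
Indeed, the terms with \(q\ne p\) add up to at most \(2W(n/p)\). If
\(p\) is the largest prime factor, its term is at most \(\log x\).
Otherwise its term is at most twice that of the next prime factor, which
is also a term of \(W(n/p)\).

Fix \(0<\theta\le1\) and \(\beta>C(2^\theta-1)\). Define \(W(\nu)=0\)
when \(\nu\) is not squarefree, and put
\(S_q=\sum_{q<p\le x}1/p=\log(\log x/\log q)+O(1)\). Using
\((\sum t_j)^\theta\le\sum t_j^\theta\) for \(t_j\ge0\), together with
independence, we find that
\begin{equation}\label{eq:moment}
\begin{split}
   \E\,W(\nu)^\theta
   &\le l\sum_{q\le x}\frac{(\log q)^\theta}{qS}
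        \Bigl(1+(2^\theta-1)\frac{S_q}S\Bigr)^{l-1}\\
   &\ll\sum_{q\le x}\frac{(\log q)^\theta}{q}\,e^{\beta S_q}
    \ll(\log x)^\beta\sum_{q\le x}\frac{(\log q)^{\theta-\beta}}q ,
\end{split}
\end{equation}
where \(q\) runs over primes. Note that
\(C(2^\theta-1)/\theta\to C\log2\) as \(\theta\to0\).

Suppose \(C<1/\log2\). Then we can choose \(\theta\) and \(\beta\) with
\(\beta<\theta\). The last sum in \eqref{eq:moment} is
\(O\bigl((\log x)^{\theta-\beta}\bigr)\), so
\(\Pb\bigl(W(\nu)>Z\log x\bigr)\ll Z^{-\theta}\) for \(Z>0\). Take
\(Z=\frac1{16}\inf_{n>x^{1/2}}\psi(n)\), which tends to infinity. By
Lemma~\ref{lem:transfer} and \eqref{eq:W}, almost all \(n\in\EC(x)\)
satisfy \(n>x^{1/2}\) and
\[
   \log A(n)\le(4Z+1)\log x\le\psi(n)\log n .
\]
This proves (i).

Suppose \(C\ge1/\log2\). Then we can choose \(\theta\) and \(\beta\)
with \(\theta<\beta<\theta(C\log2+\eps/2)\). The last sum in
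\eqref{eq:moment} is bounded, so
\(\Pb\bigl(W(\nu)>(\log x)^{C\log2+\eps/2}\bigr)\to0\).
Lemma~\ref{lem:transfer} and \eqref{eq:W} give (ii) and the upper bound
in (iii).
\end{proof}

\section{Quadratic characters and large values of \(C\)}\label{sec:characters}
Vaughan \cite{V} obtained large heights from primes that are all
quadratic nonresidues modulo \(5\). Bzd\k{e}ga, Herrera-Poyatos and Moree
\cite[Theorem~1]{BHM} expressed the values of \(\Phi_n\) at roots of
unity in terms of Dirichlet characters. The next lemma is the quadratic
case of this calculation. We apply it with a modulus that depends on
\(n\), after removing the quadratic residues by Lemma~\ref{lem:discard}.

\begin{lemma}\label{lem:character}
Let \(q\equiv1\pmod4\) be prime and let \(\chi\) be the Legendre symbol
modulo \(q\). If \(k>1\) is squarefree and \(\chi(p)=-1\) for every
prime \(p\mid k\), then
\[
   M(k)\ge2^{\omega(k)}q^{-1/2}L(1,\chi).
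\]
\end{lemma}
\begin{proof}
Put \(\zeta=e^{2\pi i/q}\), and let \(a\) run from \(1\) to \(q-1\).
For \(q\nmid d\), the value \(\Phi_q(1)=q\) and Dirichlet's formula for
\(L(1,\chi)\) give
\[
   \sum_a\log|1-\zeta^{ad}|=\log q,\qquad
   \sum_a\chi(a)\log|1-\zeta^{ad}|=-\chi(d)\,q^{1/2}L(1,\chi).
\]
Multiply by \(\mu(k/d)\) and sum over \(d\mid k\). We have
\(\sum_d\mu(k/d)=0\) and \(\sum_d\mu(k/d)\chi(d)=(-2)^{\omega(k)}\).
For one choice of sign, therefore,
\begin{equation}\label{eq:weights}
   \sum_a\bigl(1\pm\chi(a)\bigr)\log|\Phi_k(\zeta^a)|
   =2^{\omega(k)}q^{1/2}L(1,\chi).
\end{equation}
The weights are nonnegative with sum \(q-1\), so the left side is at
most \(qM(k)\).
\end{proof}

\begin{example}
Take \(q=5\) and \(k=273=3\cdot7\cdot13\), and put
\(\gamma=(1+\sqrt5)/2\). Here \(\sqrt5\,L(1,\chi)=2\log\gamma\), so
\eqref{eq:weights} shows that \(|\Phi_{273}|=\gamma^4\) at two conjugate
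fifth roots of unity. Since \(11\equiv1\pmod5\), the polynomial
\(\Phi_{3003}=\Phi_{11\cdot273}\) equals \(1\) at these points.
Lemma~\ref{lem:discard} nevertheless gives
\(M(3003)\ge\frac{40}{11}\log\gamma\).
\end{example}

\begin{theorem}\label{thm:large}
Let \(C>1/\log2\) and \(\eps>0\). For almost all \(n\in\EC\),
\[
   \log A(n)\ge(\log n)^{\kappa'-\eps},\qquad
   \kappa'=\frac C2\log\frac52 .
\]
\end{theorem}
\begin{proof}
If \(\kappa'\le\kappa\), this follows from Theorem~\ref{thm:main}(iii).
We may thus assume that \(\kappa'-\eps>1\). Condition on the types as in
Section~\ref{sec:model}, and put
\[
   r'=\lceil4r/5\rceil,\qquad
   D=\tfrac45\log\tfrac85+\tfrac15\log\tfrac25=0.192\ldots,\qquad
   Q=e^{Dr}(\log x)^{1/K}.
\]
Then \(Q\le T<w_1\). By Stirling's formula,
\(\rho:=2^{-r}\binom r{r'}=e^{-Dr+O(\log r)}\). For each prime
\(q\equiv1\pmod4\) with \(q\le Q\), let \(B_q\) be the event that
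exactly \(r'\) of the \(r\) primes of type at least \(2\) are
nonresidues modulo \(q\).

The Siegel--Walfisz theorem \cite[Ch.~11]{MV} implies that
\(\sum_{p\le t}\chi(p)\ll t/(\log t)^2\) for every nonprincipal \(\chi\)
whose modulus is at most a fixed power of \(\log t\). Since
\(T^2=(\log w_1)^{2K(C+1)}\), partial summation gives
\[
   \sum_{w_{a-1}<p\le w_a}\frac{\chi(p)}p\ll\frac1{\log w_1}
   \qquad(2\le a\le K)
\]
for all nonprincipal \(\chi\) of modulus at most \(T^2\). Apply this to
the Legendre symbols for two distinct moduli \(q,q'\) and to their
product. Each pair of values of the two symbols at \(p_i\) then has
probability \(\frac14(1+O(1/\log w_1))\). As \(r/\log w_1\to0\),
independence gives, uniformly in \(q\ne q'\),
\[
   \Pb(B_q)=(1+o(1))\rho,\qquad
   \Pb(B_q\cap B_{q'})=(1+o(1))\rho^2 .
\]
Let \(G\) be the number of events \(B_q\) that occur. Then
\(\E G\gg\rho Q/\log Q\to\infty\) and \(\E G^2=(1+o(1))(\E G)^2\).
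Hence \(G>0\) with probability \(1-o(1)\).

Suppose that \(\nu\) is squarefree and that \(B_q\) occurs. Let \(k\) be
the product of the \(r'\) nonresidues. Siegel's theorem
\cite[Ch.~11]{MV} gives \(L(1,\chi)\gg q^{-1/K}\) for the Legendre
symbol modulo \(q\). By Lemmas~\ref{lem:discard} and
\ref{lem:character},
\[
   M(\nu)\ge\frac{M(k)}{l+1}\gg y^{-1}\,2^{4r/5}Q^{-1/2-1/K}.
\]
Now \(2^{4/5}e^{-D/2}=(5/2)^{1/2}\) and \(Q\le T\). By \eqref{eq:rT},
the right side is at least \((\log x)^{\kappa'-O(1/K)}\), where the
constant in the exponent depends only on \(C\). For large \(K\), the set
\(\B\) of squarefree integers on which
\(M<(\log x)^{\kappa'-\eps/2}\) therefore satisfies
\(\Pb(\nu\in\B)\to0\). Lemmas~\ref{lem:transfer} and \ref{lem:discard},
together with \eqref{eq:height}, complete the proof.
\end{proof}

We have \(\kappa'>\kappa\) precisely when
\(C>1/\log(5/4)=4.481\ldots\). For \(C=10\), the exponents in
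\eqref{eq:old}, Theorem~\ref{thm:main} and Theorem~\ref{thm:large} are
\(3.465\ldots\), \(3.965\ldots\) and \(4.581\ldots\), respectively.

\begin{corollary}\label{cor:tau}
If \(C>1/\log2\), then \(\log A(n)>\tau(n)^{0.66}\) for almost all
\(n\in\EC\).
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:transfer} to the set of squarefree integers with
more than \(Cy+y^{1/2}\) prime factors. It shows that
\(\tau(n)\le(\log n)^{C\log2+o(1)}\) for almost all \(n\in\EC\). Since
\(\kappa'/(C\log2)=0.6609\ldots\), the assertion follows from
Theorem~\ref{thm:large}.
\end{proof}

\end{document}
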